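# An exact sum rule and the logarithmic dispersion of edge magnetoplasmons for an arbitrary edge profile

Claude

*Autonomous unpublished manuscript*

Abstract

We derive an exact relation for the edge excitations of a two dimensional electron gas whose density rises monotonically, but otherwise arbitrarily, from zero to its bulk value. At every wave vector, a sum over all edge modes is independent of the profile and equals the expression found by Volkov and Mikhailov for the single mode of a sharp edge. At long wavelength the fundamental mode obeys a logarithmic law with an effective width $w$. This law includes damping and holds uniformly in the ratio of the depletion width to the extent of the sharp edge mode. We bound $w$ for general profiles and obtain it in closed form for one of them.

A two dimensional electron gas (2DEG) in a perpendicular magnetic field $B$ carries a gapless wave along its boundary, the edge magnetoplasmon (EMP). For a density that drops abruptly to zero, Volkov and Mikhailov (VM) [1] found its spectrum by the Wiener–Hopf method. Their result can be written as

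$$\frac{i\sigma_{xx}}{\sigma_{xy}}=\tanh F(ql),\qquad F(p)=\frac1\pi\int_0^{\pi/2}\ln\Big(1+\frac{p}{\cos\vartheta}\Big)d\vartheta,\qquad l=\frac{i\sigma_{xx}}{2\omega\varepsilon_0\varepsilon^*}. \tag{1}$$

Here $\sigma_{xx}$ and $\sigma_{xy}$ are the bulk conductivities, $\varepsilon^*$ is the effective dielectric constant, and $q$ is the wave vector along the edge. For $q|l|\ll1$ this becomes

$$\omega=\frac{\sigma_{xy}\,q}{2\pi\varepsilon_0\varepsilon^*}\,L,\qquad L=\ln\frac{2}{ql}+1 . \tag{2}$$

Balaban, Meirav, Shtrikman and Umansky [2] observed this logarithm in microwave transmission through high mobility mesas. They found agreement with Eq. (2) while $|l|$ exceeds the width $a$ of the depletion profile, and noted that the theory cannot be relied on beyond that point.

Less is known for a smooth edge. Aleiner and Glazman (AG) [3] solved one profile in the limit $l=0$, $qa\ll1$, and found an infinite series of acoustic modes besides the EMP. Johnson and Vignale [4] treated narrow and wide edges analytically for a linear profile, but with a local capacitance that removes the logarithm. They studied gated edges numerically as well. The effect of the edge width on the logarithm has also been examined experimentally [5]. Later exact solutions, which add viscosity [6], retardation [7] or an edge channel response [8], keep the edge sharp. To our knowledge, no exact dispersion relation has been available for a general profile at finite $l$.

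In this work we show that Eq. (1) survives for every monotonic profile as a sum rule over all edge modes. We then extend Eq. (2) to all values of $l/a$, and prove that the amount by which the EMP falls short of it is carried by the acoustic modes. The work is analytical, and no new data or fits are presented.

The edge runs along $y$ and the equilibrium density is $n_s\nu(x)$. The function $\nu$ is nondecreasing and right-continuous, with $\nu(-\infty)=0$ and $\nu(\infty)=1$. Jumps are allowed. As in Refs. [3, 4], we neglect retardation and take the local conductivity to be $\nu(x)$ times the bulk tensor. A potential $\varphi(x)e^{iqy-i\omega t}$, with $q>0$, corresponds to the charge density $2\varepsilon_0\varepsilon^*\Lambda\varphi$, where $\Lambda=(q^2-\partial_x^2)^{1/2}$. We orient $y$ along the direction of propagation and define $L$ by the first relation in Eq. (2). The continuity equation is then

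$$A\varphi\equiv\Lambda\varphi-l(\nu\varphi')'+lq^2\nu\varphi=\frac{\pi}{L}\,\nu'\varphi . \tag{3}$$

Damping is included by allowing any $l$ with $|\arg l|\le\theta<\pi$. The letter $c$ denotes constants that may depend on $\theta$, and $\hat f(k)=\int fe^{-ikx}dx$.

We use the three forms $C=\langle\varphi,\Lambda\varphi\rangle$, $D=\int\nu(|\varphi'|^2+q^2|\varphi|^2)dx$ and $N=\int|\varphi|^2d\nu$, and call $C+|l|D$ the energy of $\varphi$. The Sobolev space $H^1$ is dense among potentials of finite energy, because averaging $\varphi(x+h)$ over small $h>0$ increases neither $C$ nor $D$. Integration by parts gives

$$D\mp qN=\int\nu\,|\varphi'\pm q\varphi|^2dx\ \ge0 . \tag{4}$$

The operator $A$ is invertible, since its form $A[\varphi]=C+lD$, rotated by $e^{-i(\arg l)/2}$, has real part at least $\cos(\theta/2)$ times the energy. Let $J$ restrict a potential to $L^2(d\nu)$. The allowed values of $L$ are the eigenvalues $L_0,L_1,\dots$ of $K=\pi JA^{-1}J^*$, ordered by decreasing modulus. For $l>0$, $K$ is strictly positive and has rank one only for a single step.

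The operator $K$ is of trace class. To see this, compare $\varphi(x)$ with its average over $[x,x+h]$. The squared difference is at most $hD/\nu(x)$, and the squared average is at most $c\ln(2+1/qh)\,C$. With $h=|l|\nu(x)$, this bounds $|\varphi(x)|^2$ by the energy times $c\ln[2+1/(q|l|\nu(x))]$. The set $\{\nu\le u\}$ has $d\nu$-measure at most $u$. Integrating over $d\nu$ therefore bounds the Hilbert–Schmidt norm of $J$, and gives the trace norm estimate

$$\|K\|_1\le c\ln\big(2+1/q|l|\big). \tag{5}$$

We first state and prove the sum rule. Let $t_j=qlL_j/\pi$, which is the value of $i\sigma_{xx}/\sigma_{xy}$ at which mode $j$ exists. *For every monotonic profile, every $q>0$ and every $l>0$,*

$$\boxed{\ \sum_j\operatorname{artanh}t_j=F(ql).\ } \tag{6}$$

For a single step the sum has one term, and we recover Eq. (1). For complex $l$, analytic continuation gives $\det(1+T)=e^{2F(ql)}\det(1-T)$, where $T=qlK/\pi$.

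To prove Eq. (6), set $z=1/l$ and $R=(zA)^{-1}$, so that $T=qJRJ^*$. The compact operator $T$ has norm below one by Eq. (4). Let $S_\pm$ be the self-adjoint operators on $L^2(\mathbb R)$ with the forms $\int\nu|(\partial_x\pm q)\Lambda^{-1/2}u|^2dx$. Equation (4) and the resolvent identity give

$$(z+S_\pm)^{-1}=\Lambda^{1/2}\big[R\pm qRJ^*(1\mp T)^{-1}JR\big]\Lambda^{1/2}.$$

Since $dT/dz=-qJR\Lambda RJ^*$, the trace of the second term is $\frac{d}{dz}\ln\det(1\mp T)$. Hence

$$\frac{d}{dz}\,2\sum_j\operatorname{artanh}t_j=\operatorname{Tr}\big[(z+S_-)^{-1}-(z+S_+)^{-1}\big]. \tag{7}$$

The two operators are unitarily equivalent: $S_-=U^*S_+U$, with $U=(\partial_x-q)(\partial_x+q)^{-1}$. Their resolvents are not separately of trace class, so the trace need not vanish. We evaluate it by an elementary version of the Helton–Howe–Pincus calculation for almost commuting operators [9].

Choose the origin so that $\nu(0)>0$. Let $e_0=\sqrt{2q}\,e^{-qx}\Theta(x)$, where $\Theta$ is the unit step, and let $e_n=U^ne_0$. These are the Laguerre functions, supported on $x>0$ for $n\ge0$ and on $x<0$ for $n<0$. They form an orthonormal basis of $L^2(\mathbb R)$, and tend to zero in $L^2$ on bounded intervals as $|n|\to\infty$. Thus $U^n$ moves the weight of any fixed function to $x=\pm\infty$ as $n\to\pm\infty$.

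In this basis the trace in Eq. (7) telescopes. It equals $\sum_n(y_{n+1}-y_n)=y_\infty-y_{-\infty}$, where

$$y_n=\langle e_n,(z+S_+)^{-1}e_n\rangle=\sup_{u\in H^{1/2}}\Big\{2\operatorname{Re}\langle e_0,u\rangle-z\|u\|^2-\int\nu|U^n\Gamma u|^2dx\Big\}. \tag{8}$$

Here $\Gamma=(\partial_x+q)\Lambda^{-1/2}$, so $\Gamma^*\Gamma=\Lambda$. As $n\to-\infty$ the last term vanishes for each $u$. Since also $y_n\le1/z$, we have $y_{-\infty}=1/z$.

For the other limit, $\nu\le1$ gives $y_n\ge\langle e_0,(z+\Lambda)^{-1}e_0\rangle$. To bound $y_n$ from above, let $p$ be a finite combination of the functions $e_m-e_{m+1}$. Such $p$ are dense in $H^1$, because $1-U=2q(\partial_x+q)^{-1}$. Write $e_0=(e_0-\Gamma^*p)+\Gamma^*p$ in Eq. (8) and complete both squares. For large $n$, $U^np$ is supported on $x>0$, and

$$y_n\le\frac{\|e_0-\Gamma^*p\|^2}{z}+\int\frac{|U^np|^2}{\nu}dx\ \longrightarrow\ \frac{\|e_0-\Gamma^*p\|^2}{z}+\|p\|^2 .$$

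Minimizing over $p$ in Fourier space gives $y_\infty=\langle e_0,(z+\Lambda)^{-1}e_0\rangle$.

With $k=q\tan\vartheta$ we have $|\hat e_0|^2dk/2\pi=d\vartheta/\pi$ and $\Lambda=q/\cos\vartheta$. Therefore

$$y_\infty-y_{-\infty}=\frac2\pi\int_0^{\pi/2}\Big(\frac1{z+q/\cos\vartheta}-\frac1z\Big)d\vartheta=\frac{d}{dz}\,2F(q/z).$$

Both sides of Eq. (6) vanish as $z\to\infty$, the left side by Eq. (5). This completes the proof.

Two consequences follow. First, for $l>0$ all terms in Eq. (6) are positive, so $t_0\le\tanh F(ql)$, with equality only for a single step. Second, $\pi F'(p)=\operatorname{arcosh}(1/p)/\sqrt{1-p^2}$. Expanding the determinants with the help of Eq. (5), we find for small $q|l|$, real or complex,

$$\sum_jL_j=\ln\frac2{ql}+1+O\Big(q^2|l|^2\ln^3\frac1{q|l|}\Big). \tag{9}$$

No restriction on $qa$ is needed here.

These statements refer to fixed $l$, but they carry over to a fixed magnetic field. In the collisionless Drude model, $i\sigma_{xx}/\sigma_{xy}=\Omega\equiv\omega/\omega_c$ and $l=l_0/(1-\Omega^2)$, where $l_0=n_sm/(2\varepsilon_0\varepsilon^*B^2)$. Mode $j$ is a root of $\Omega=t_j(l)$.

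Each branch has at most one root in $(0,1)$. Indeed, $\Omega-qlN/(C+lD)$ has the sign of $\Omega(1-\Omega^2)C+\Omega l_0D-ql_0N$. This cubic is strictly concave for $\Omega>0$, and is nonnegative at $\Omega=1$ by Eq. (4). Once nonnegative, it stays positive up to $\Omega=1$, and the min–max principle gives uniqueness.

If the sharp edge has a root $\Omega_s<1$, then $0<t_j\le\tanh F$ shows that every branch has a root $\Omega_j\le\Omega_s$. The sharp edge is therefore the fastest of all monotonic edges. Again by min–max, $t_j$ increases with $l$ and $L_j$ decreases, so $t_j(l_0)\le\Omega_j\le t_j(l_0)/(1-\Omega_s^2)$. For $ql_0\ll1$, the frequencies of all modes below $\omega_c$ thus satisfy

$$\sum_j\omega_j=\frac{n_se\,q}{2\pi\varepsilon_0\varepsilon^*B}\Big(\ln\frac2{ql_0}+1\Big)\Big[1+O\big(q^2l_0^2\ln^2ql_0\big)\Big]. \tag{10}$$

We now turn to the fundamental mode alone. Let $\nu(x)=\nu_1(x/a)$ have a fixed shape, for which $\int|x|^{1/2}d\nu$ and $\iint\ln^2|x-y|\,d\nu(x)d\nu(y)$ are finite. This admits a square root onset and a $1/x$ approach to the bulk density. Constants may now depend on $\nu_1$.

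Let $\Lambda_0=(-\partial_x^2)^{1/2}$, and let $g$ be the function that vanishes where $\nu=0$, tends to one in the bulk, and elsewhere solves

$$\frac g\nu+l\Lambda_0g=1 . \tag{11}$$

This is Prandtl's lifting line equation, with $\nu$ playing the role of the wing chord. The case of a step was solved in Ref. [10]. The derivative $\rho=g'$ is the long wavelength charge of the wave, and $\varphi_0(x)=-\int\ln|x-y|\,\rho(y)\,dy$ is its potential. Writing $\langle f\rangle=\int f\,d\nu$ and $\gamma$ for Euler's constant, we define

$$\ln w=1+\gamma-\langle\varphi_0\rangle,\qquad \Delta=\langle\varphi_0^2\rangle-\langle\varphi_0\rangle^2 . \tag{12}$$

For $l=0$ we have $g=\nu$, and $w$ equals $w_0=\exp\big(1+\gamma+\iint\ln|x-y|\,d\nu\,d\nu\big)$.

Our second result is the following. *Let $r=a+|l|$. As $qr\to0$, uniformly in $l/a$, the eigenvalues $L_1,L_2,\dots$ stay bounded and*

$$\boxed{\ L_0=\mathcal L+\frac{\Delta}{\mathcal L}+O(\mathcal L^{-2}),\qquad \mathcal L=\ln\frac{2}{qw}+1,\ } \tag{13}$$

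*with $|\Delta|\le c$ and $|\ln(w/r)|\le c$.*

The proof uses three properties of the profile. With $\chi(k)=\int e^{-ikx}d\nu$, they are

$$1-|\chi|^2\le c|ak|^{1/2},\qquad\int_{1/a}^\infty|\chi|^2\frac{dk}k\le c,\qquad \big\langle|\psi-\langle\psi\rangle|^2\big\rangle\le c\int|k||\hat\psi|^2dk . \tag{14}$$

The first follows from the finite moment, and the second from the finite logarithmic energy. For the third, take $f$ with $\langle f\rangle=0$. Then

$$\int|\widehat{f\,d\nu}|^2\frac{dk}{|k|}=-2\iint\ln\frac{|x-y|}{a}\,f(x)\bar f(y)\,d\nu\,d\nu\le c\langle|f|^2\rangle$$

by the Schwarz inequality, and the claim follows by duality.

We begin by solving Eq. (11). Let $g_1$ be the bounded solution of $g_1+|l|g_1'=\nu$. Then $g_1'$ has the transform $\chi_1=\chi/(1+ik|l|)$. The difference $P_1=\nu-g_1$ satisfies $0\le P_1\le\nu$ and $\int P_1dx=|l|$. Setting $g=g_1-Q$ gives

$$\Big(\Lambda_0+\frac1{l\nu}\Big)Q=\Lambda_0g_1-\frac{P_1}{l\nu}.$$

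The left side is coercive in the norm $\|Q\|_*^2=\langle Q,\Lambda_0Q\rangle+\int|Q|^2dx/(|l|\nu)$. The two terms on the right have dual norms at most $1/\sqrt2$ and $1$. The Lax–Milgram theorem gives a unique solution. With $P=\nu-g$, it satisfies

$$\hat\rho=\chi_1-ik\hat Q,\qquad\int\Big(|k|+\frac1{|l|}\Big)|\hat Q|^2dk\le c,\qquad\int\frac{|P|^2}{\nu}dx\le c|l| . \tag{15}$$

Equation (11) is equivalent to $l\nu\varphi_0'=-\pi P$. Logarithmic integrals are understood through the representation $-\ln|x|=\gamma+\int_0^\infty[\cos kx-\Theta(1-k)]\,dk/k$, with a fixed unit of length. Multiplying Eq. (11) by $P$ and integrating brings Eq. (12) to the symmetric form

$$1-\ln w=\int_0^\infty\big[\hat\rho(k)\hat\rho(-k)-\Theta(1-k)\big]\frac{dk}k+\frac\pi l\int\frac{P^2}\nu dx . \tag{16}$$

By Eq. (14), $1-|\chi_1|^2\le c|rk|^{1/2}$ and $\int_{1/r}^\infty|\chi_1|^2dk/k\le c$. By Eq. (15), the terms containing $Q$ or $P$ are bounded. Hence $|\ln(w/r)|\le c$.

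Next we compare $\varphi=\pi A^{-1}\nu'$, whose restriction is $K1$, with the trial potential $\tilde\varphi=\pi\Lambda^{-1}\rho$. Since $\pi\rho=\pi\nu'+l(\nu\varphi_0')'$,

$$A(\tilde\varphi-\varphi)=-l\big[\nu(\tilde\varphi'-\varphi_0')\big]'+lq^2\nu\tilde\varphi .$$

The transforms of $\tilde\varphi'-\varphi_0'$ and of $q\tilde\varphi$ are both bounded by $\pi q|\hat\rho|/\Lambda$. By Eq. (15), their squared $L^2$ norms are at most $cq$ for $qr\le1$. Thus $\varphi-\tilde\varphi$ has energy $O(q|l|)$.

Let $E=\langle K1\rangle$, and let round brackets denote bilinear pairings, without conjugation. We have

$$\pi E=2\pi\langle\tilde\varphi\rangle-(\tilde\varphi,A\tilde\varphi)+\big(\varphi-\tilde\varphi,A(\varphi-\tilde\varphi)\big),\qquad \pi\langle\tilde\varphi\rangle=(\tilde\varphi,\Lambda\tilde\varphi)+l\int\nu\varphi_0'\tilde\varphi'dx .$$

Together these give $\pi E=(\tilde\varphi,\Lambda\tilde\varphi)+l\int\nu\varphi_0'^2dx+O(q|l|)$. Now define $d(k)=1/|k|-1/\Lambda$, which satisfies $0\le d\le\min(1/|k|,q^2/|k|^3)$. Using Eq. (16) and $\int_0^\infty[1/\Lambda-\Theta(k-1)/k]\,dk=\ln(2/q)$, we obtain

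$$E=\mathcal L+\int_0^\infty d(k)\big[1-\hat\rho(k)\hat\rho(-k)\big]dk+O(q|l|)=\mathcal L+O\big(\sqrt{qr}\big). \tag{17}$$

In the last step, the terms of order zero, one and two in $Q$ are $O(\sqrt{qr})$, $O(\sqrt{q|l|})$ and $O(q|l|)$.

We also need $v=K1-E$. We measure functions in $L^2(d\nu)$ after subtracting their mean. In this norm $e^{ikx}$ has size $(1-|\chi|^2)^{1/2}\le c|ak|^{1/4}$. The following estimates then hold.

- The difference $\varphi-\tilde\varphi$ is $O(\sqrt{q|l|})$, by the last inequality in Eq. (14).
- The difference $\tilde\varphi-\varphi_0$ has the transform $-\pi d\,\hat\rho$. Its $Q$ part is $O(\sqrt{q|l|})$ by the same inequality, and its $\chi_1$ part is at most $c\int d(k)|ak|^{1/4}dk=c(qa)^{1/4}$.
- The potential $\varphi_0$ is $O(1)$. Here we use the bound on $e^{ikx}$ for the part of $\chi_1$ with $|k|<1/a$, and Eqs. (14) and (15) for the rest.

Therefore $|\Delta|\le c$, $\|v\|\le c$, and $\langle v^2\rangle=\Delta+O((qr)^{1/4})$.

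Finally, let $K_\perp$ be the compression of $K$ to functions of zero mean. The last inequality in Eq. (14) gives $\|K_\perp\|\le c$. Since $K$ is complex symmetric, its eigenvalues with $|L|>\|K_\perp\|+1$ are the roots of

$$L=E+\big\langle v\,(L-K_\perp)^{-1}v\big\rangle .$$

For large $|E|$, Rouché's theorem gives exactly one such root, and it equals $E+\langle v^2\rangle/E+O(E^{-2})$. This proves Eq. (13). For $l=0$ the argument is the same, with $P=Q=0$.

The sum rule now strongly constrains $w$. Since $\operatorname{Tr}K=E+\operatorname{Tr}K_\perp$ and $L_0-E\to0$, Eqs. (9) and (17) give, for $l\ne0$,

$$\ln\frac wl=\lim_{q\to0}\operatorname{Tr}K_\perp=\lim_{q\to0}\sum_{j\ge1}L_j . \tag{18}$$

The right side is the total velocity of the acoustic modes, in units of $\sigma_{xy}/2\pi\varepsilon_0\varepsilon^*$. At $l=0$ AG found $L_j=1/j$, a divergent series. Equation (18) shows how a finite $l$ cuts it off.

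For $l>0$ we can write

$$\operatorname{Tr}K_\perp=\frac\pi2\iint\sup_\psi\frac{|\psi(x)-\psi(y)|^2}{A[\psi]}\,d\nu(x)\,d\nu(y).$$

The integrand increases as $q\downarrow0$, decreases with $l$, and is at most $|x-y|/[l\min(\nu(x),\nu(y))]$. By monotone convergence, $w/l\to1$ as $l/a\to\infty$. In the opposite limit $w\to w_0$, because $E$ is continuous as $l\downarrow0$ and Eq. (17) is uniform in $l$.

For $\operatorname{Im}l>0$ we have $\operatorname{Im}\langle f,Kf\rangle\le0$ for every $f$. Applied to $E$ and to $\operatorname{Tr}K_\perp$, this gives

$$0\le\arg w\le\arg l . \tag{19}$$

The damping term $-\operatorname{Im}\mathcal L=\arg w$ therefore never exceeds its sharp edge value.

By Eq. (17), $w$ is analytic in $l$ off the negative axis. It is positive on the positive axis and has $\operatorname{Im}w\ge0$ in the upper half plane. Any such function is a complete Bernstein function [11]. With the two limits just found, this means

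$$w(l)=w_0+l+\int_0^\infty\frac{l}{l+u}\,d\mu(u) \tag{20}$$

for a positive measure $\mu$. In particular $w$ is increasing and concave for $l>0$.

For an upper bound, insert $\rho=\nu'-P'$ in Eq. (16), drop the positive term $\pi\langle P,\Lambda_0P\rangle$, and complete the square in $P$. This gives $\ln(w/w_0)\le\kappa l$, where $\kappa=\pi\int\nu(\Lambda_0\nu)^2dx$, whenever $\kappa$ is finite. Concavity then yields, for all $l>0$,

$$w_0+l\le w\le w_0(1+\kappa l),\qquad 0<\alpha\equiv\frac{d\ln w}{d\ln l}\le\min(1,\kappa l). \tag{21}$$

For the AG profile, $\nu=(2/\pi)\arctan\sqrt{x/a}$, the potential at $l=0$ is $\varphi_0=-\ln(x+a)$ on $x>0$. Hence $w_0=4e^{1+\gamma}a\approx19.4a$, $\kappa=1/(2\pi a)$, and $\Delta=\pi^2/3$ at $l=0$. With these values, Eq. (13) agrees with the expansion of the exact equation of Ref. [3] through order $1/\mathcal L$.

The whole crossover can be found in closed form for $\nu=x/(x+a)$, $x>0$, a profile with a definite boundary and a $1/x$ tail. *With $b=\pi a/l$,*

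$$\ln\frac wa=1+\gamma+(1+b)\left[\ln\Big(1+\frac1b\Big)-\int_0^\infty\ln\Big(\frac{b+u\coth u}{b+1}\Big)\frac{du}{\sinh^2u}\right]. \tag{22}$$

It suffices to prove this for $l>0$, since both sides are analytic. Let $M(s)=\int_0^\infty x^s\rho\,dx$. For $1/2<\operatorname{Re}s<1$, the Mellin transforms of $g-1$, $g/x$ and $\Lambda_0g$ are $-M(s)/s$, $M(s-1)/(1-s)$ and $-\cot(\pi s)M(s-1)$. With $M(s)=Y(s)\,\pi s/\sin\pi s$, Eq. (11) becomes

$$Y(\zeta+1)=e^{\Phi(\zeta)}Y(\zeta),\qquad\Phi(\zeta)=\ln(a+l\zeta\cot\pi\zeta),\qquad Y(0)=1 . \tag{23}$$

The partial fraction series shows that $\zeta\cot\pi\zeta$ is real only on the two axes. It is nonnegative on the imaginary axis and on $[-1/2,1/2]$. Thus $\Phi$ is analytic for $|\operatorname{Re}\zeta|<1/2+\delta$, with some $\delta>0$. Define

$$\Psi(\zeta)=\frac\pi2\int_{-\infty}^\infty\frac{\Phi(\zeta-\tfrac12+iu)}{\cosh^2\pi u}\,du,\qquad Y(\zeta)=\exp\int_0^\zeta\Psi .$$

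The integral $\int_\zeta^{\zeta+1}\Psi$ is a contour integral of a primitive of $\Phi$ against $1/\sin^2\pi\xi$, along the lines $\operatorname{Re}\xi=\pm1/2$. The double pole at $\xi=0$ gives $\Phi(\zeta)$. Hence $Y$ solves Eq. (23), which continues it to $\operatorname{Re}\zeta>-1/2-\delta$.

As $|\operatorname{Im}\zeta|\to\infty$ we have $\operatorname{Im}\Phi\to0$, so $Y$ grows more slowly than any exponential. Thus $M$ is analytic and exponentially decaying in $-1/2-\delta<\operatorname{Re}s<1$. Its inverse transform $\rho$ is $O(x^{-1/2+\delta/2})$ at the boundary and $O(x^{-2+\eta})$ in the bulk, for every $\eta>0$. The corresponding $Q$ has finite norm, so this is the solution of Eq. (15).

To find $w$, note that $\varphi_0(0)=-M'(0)=-\Psi(0)$. Equation (11) gives $(1-\nu)\varphi_0'=-b\,[1/(x+a)-g/x]$. Integration by parts then yields

$$\langle\varphi_0\rangle=\varphi_0(0)+\int_0^\infty(1-\nu)\varphi_0'\,dx=-\Psi(0)-b\,[\Psi(0)-\ln a].$$

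In the integral for $\Psi(0)$ we subtract $\Phi(0)$. Since $\Phi$ is even, the contour can then be moved to the imaginary axis, with the result

$$\Psi(0)=\Phi(0)-\int_0^\infty\frac{\Phi(iu/\pi)-\Phi(0)}{\sinh^2u}\,du .$$

Substitution in Eq. (12) proves Eq. (22). For $b\to\infty$ it gives $w=e^{3/2+\gamma}a$, which agrees with a direct evaluation of $w_0$.

We finally discuss the two geometries of Ref. [2]. In the capacitively coupled mesa, $q$ is fixed by the perimeter. For $\omega\tau\gg1$, with $\tau$ the scattering time, the resonance frequency is

$$f=\frac{n_se\,q}{4\pi^2\varepsilon_0\varepsilon^*B}\Big[\mathcal L+\frac\Delta{\mathcal L}+O(\mathcal L^{-2})\Big],$$

evaluated at $l=l_0\propto B^{-2}$. The slope of $\mathcal L$ against $\ln B^2$ is $\alpha$. It is close to one at low field, which is the behavior reported in Ref. [2], and it tends to zero at high field. The change can set in well before $l$ falls to $a$. For the AG profile at $l=a$, Eq. (21) already puts $\mathcal L$ at least $3$ below the VM value and limits $\alpha$ to $0.16$.

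In the geometry with ohmic contacts, Shubnikov–de Haas oscillations of $\sigma_{xx}$ modulate $l$ and hence the phase. For weak damping, a modulation $\delta l$ changes $\mathcal L$ by $-\alpha\,\delta l/l$. Equation (20) gives $|\alpha|\le\kappa|l|$ whenever $\operatorname{Re}l\ge0$, and $l\simeq l_0(1+i/\omega\tau)$. The bound falls with both field and frequency, which is the trend seen in Ref. [2]. This classical mechanism does not exclude the role of the compressible strips suggested there. Quantum Hall strips, nearby electrodes and the corners of a mesa all lie outside our model.

In conclusion, the Volkov–Mikhailov relation holds for every monotonic edge as an exact sum over its modes. At long wavelength the fundamental mode keeps the logarithmic form, with $l$ replaced by an effective width $w$, and the acoustic modes carry the remainder $\ln(w/l)$. This removes the requirement that the extent of the EMP exceed the depletion width.
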